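\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{assume}{Assumption}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hatm}{\widehat{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title[Optimal recovery of bursts]{Sharp thresholds and optimal errors in dynamical sampling of burst-like forcing terms}
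\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical sampling, source recovery, semigroups, optimal recovery}

\begin{document}

\begin{abstract}
We study the recovery of a burst-like forcing term, in the presence of noise and a Lipschitz background, from the two kinds of predictive samples introduced by Aldroubi, Huang, Kornelson, and Krishtal. Let $\beta$ be the time step and $\gamma$ the minimal gap between bursts. For the Fourier samples, stable recovery is possible exactly when $\gamma>4\beta/3$; the earlier condition was $\gamma>6\beta$. In this whole range we determine, up to absolute constants, the smallest detectable burst and the best errors in shape and time. For the discrete samples the threshold is $\gamma>2\beta$, and for real data a running median has the smallest possible worst-case error.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
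Suppose that a system with known dynamics is driven by a slowly varying source and is occasionally hit by an impulse, called a burst. Aldroubi, Huang, Kornelson, and Krishtal \cite{AHKK} showed that samplers adapted to the dynamics remove the unknown state from the measurements. They derived two algorithms that estimate the times and shapes of the bursts. One uses discrete samples, and the other uses three Fourier coefficients per time window.

Their theorems give upper bounds for bursts that are several time steps apart. They do not say how close the bursts may be, or how much accuracy the samples permit. We answer both questions for both kinds of samples.

\subsection{Problem setting}
Let $A$ generate a strongly continuous semigroup $T$ on a complex Hilbert space $\HH$. We consider the initial value problem (IVP)
\begin{equation}\label{ivp}
\dot u=Au+F,\quad u(0)=u_0,\qquad F=f+\eta,\quad f(t)=\sum_{j=1}^N f_j\delta(t-t_j),
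\end{equation}
with \emph{times} $0<t_1<\dots<t_N$ and \emph{shapes} $f_j$ in a known set $V\subseteq\HH$. The state $u_0$, the background $\eta$, and the number $N\ge0$ are unknown.

Fix a time step $\beta>0$ and a countable set $\tG\subseteq\HH$. The \emph{discrete samples} of \cite{AHKK} are
\begin{equation}\label{disc}
\mathfrak m_n(g)=\la u(n\beta),g\ra+\nu(n\beta,g),\qquad n\ge0,\quad g\in\tG\cup T^*(\beta)\tG .
\end{equation}
For $\tG\subseteq D(A^*)$ and $J_\ell=[(\ell-1)\beta,(\ell+1)\beta]$, the \emph{Fourier samples} are
\begin{equation}\label{four}
\hatm_{k\ell}(g)=\int_{J_\ell}e^{-\pi ikt/\beta}\Big[\frac{\pi ik}{\beta}\la u(t),g\ra-\la u(t),A^*g\ra\Big]dt+\nu_{k\ell}(g),
\end{equation}
where $k\in\{0,1,2\}$, $\ell\ge1$, and $g\in\tG$. The following assumptions hold throughout, with known constants.

\begin{assume}\label{as1}
The bursts satisfy $t_{j+1}-t_j\ge\gamma>0$.
\end{assume}

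\begin{assume}\label{as2}
The background $\eta:\R_+\to\HH$ is $L$-Lipschitz, and $R=\sup_{g\in\tG}\|g\|$ is finite.
\end{assume}

\begin{assume}\label{as3}
The noise satisfies $|\nu(n\beta,g)|\le\sigma$ and $|\nu_{k\ell}(g)|\le\tilde\sigma$.
\end{assume}

If \eqref{four} is computed from pointwise measurements with noise at most $\sigma$, one may take $\tilde\sigma=2(2\pi+\beta)\sigma$. We measure shapes by
\[
\|h\|_\G=\sup_{g\in\tG}|\la h,g\ra|.
\]
To pass to the norm of $\HH$, one assumes as in \cite{AHKK} that
\begin{equation}\label{S}
\|h-h'\|\le S\|h-h'\|_\G,\qquad h,h'\in V.
\end{equation}
An \emph{algorithm} is any function of the samples collected during a finite, arbitrarily long, observation period.

\begin{problem}\label{prob}
For each kind of samples, find all ratios $\gamma/\beta$ for which some algorithm recovers the bursts stably, and find the smallest possible errors.
\end{problem}

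The obstruction is that a periodic train of bursts can imitate a constant background. The example below uses formulas from Section \ref{tool}.

\begin{example}\label{ex}\normalfont
Let $V=\HH$ and $L=\sigma=\tilde\sigma=0$.

(a) Take $u_0=0$, $v=\int_0^\beta T(s)h\,ds$, and $F=v\sum_{n\ge1}\delta(t-n\beta)-h$. Then $u(n\beta)=0$ for all $n$, so all discrete samples vanish.

(b) Let $P=2\beta/3$ and $h=(I-T(P))h'$, and take
\[
u_0=Ph'-\int_0^PT(s)h'\,ds,\qquad F=Ph\sum_{n\ge1}\delta(t-nP)-h .
\]
(If $A=0$, take any $h$ and $u_0=0$.) By \eqref{mild}, $u(P)=u_0$, so $u$ is $P$-periodic. Each $J_\ell$ consists of three periods, so $\hatm_{1\ell}=\hatm_{2\ell}=0$. Since $F$ has mean zero over a period, \eqref{weak} gives $\hatm_{0\ell}=0$ as well.

In each case, discard the bursts after the observation period and split the others by the parity of $n$. By linearity we obtain two problems of the form \eqref{ivp} with identical samples. They have no burst time in common, and their shapes can be made arbitrarily large by scaling. Their gaps are $2\beta$ in (a) and $4\beta/3$ in (b).

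Thus recovery from \eqref{disc} is impossible if $\gamma\le2\beta$ and $\int_0^\beta T(s)\,ds\ne0$. Recovery from \eqref{four} is impossible if $\gamma\le4\beta/3$ and either $T(2\beta/3)\neq I$ or $A=0$. Every semigroup satisfies these side conditions for all small $\beta$.
\end{example}

\subsection{Main results}
We quote \cite{AHKK} from its arXiv version. For the Fourier samples, Theorem 2.4 there assumes $\gamma>6\beta$ and $L\beta<1$. It bounds the time error of a detected burst by $\frac13(L\beta^2+\beta\min\{1,\sqrt{\tilde\sigma}\})$ and the shape error by
\begin{equation}\label{old}
S\max\Big\{\frac53R\|f_j\|\big(L\beta+\min\{1,\sqrt{\tilde\sigma}\}\big),\ \frac{48}{\pi}LR\beta^2+12\tilde\sigma\Big\}.
\end{equation}
Our main result, Theorem \ref{main}, holds for every $\gamma>4\beta/3$ and every $L$. Put
\begin{equation}\label{epsM}
\eps=\frac2\pi LR\beta^2+2\tilde\sigma,\qquad M=\frac{\gamma}{\gamma-4\beta/3}.
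\end{equation}
Every burst larger than a constant times $M\eps$ is found. Its shape error is $O(\eps)$, however large the burst is, and its time error is $O(\beta\eps/\|f_j\|_\G)$. Only the detection level deteriorates as $\gamma$ approaches $4\beta/3$. Theorem \ref{lowF} shows that all three orders are optimal, and Example \ref{ex} shows that the range is optimal.

The constants in Theorem \ref{main} come from compactness and are not computed, and its algorithm involves a nonconvex search. We therefore also give a closed-form algorithm for $\gamma\ge3\beta$ (Theorem \ref{closed}). It recovers each $\la f_j,g\ra$ to within $\frac7\pi LR\beta^2+7\tilde\sigma$.

For the discrete samples, Theorem 2.1 of \cite{AHKK} assumes $\gamma>3\beta$. Apart from a term caused by the evolution within one step, its error bound is $(K_0+1)(C_TL\beta^2\|g\|+4\sigma)$, where $K_0>1$ and $C_T=\sup_{s\le\beta}\|T(s)\|$. For real data and every $\gamma>2\beta$, Theorem \ref{median} replaces this by
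\[
dC_TL\beta^2\|g\|+4\sigma,\qquad d=\Big\lceil\frac{\beta}{\gamma-2\beta}\Big\rceil .
\]
Note that $d=1$ when $\gamma\ge3\beta$. Theorem \ref{lowD} shows that the constants $d$ and $4$ are best possible. The lower bounds in Theorems \ref{lowD} and \ref{lowF} use particular systems. Optimality of the errors thus refers to guarantees that hold for all systems, as those of \cite{AHKK} do.

The predictive method was later extended to decaying sources \cite{AGK,AGKMT}; see the survey \cite{ACKM}. We know of no earlier lower bounds for Problem \ref{prob}. Separation conditions are central to super-resolution without a background \cite{CF,Moi}, including the short-time Fourier setting \cite{ASB}. Optimal rates for locating jumps from global Fourier data appear in \cite{Bat}.

The samplers, and the cancellation of the state in \eqref{Gam} and \eqref{YW}, are taken from \cite{AHKK}. Running medians are classical \cite{Tuk}. Algorithm \ref{alg3} is a one-term Prony formula, in the spirit of \cite{AHKK,DVB}, and our lower bounds use the two-point argument of optimal recovery \cite{MR}. The main new ingredient is the rigidity statement in Lemma \ref{rigid}.

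\subsection{IVP toolkit}\label{tool}
We work with the mild solution \cite{EN}
\begin{equation}\label{mild}
u(t)=T(t)u_0+\sum_{t_j\le t}T(t-t_j)f_j+\int_0^tT(t-s)\eta(s)\,ds .
\end{equation}
Let $f_g=\sum_j\la f_j,g\ra\delta_{t_j}$ and $F_g=f_g+\la\eta(t),g\ra\,dt$, viewed as scalar measures. For $g\in D(A^*)$ we have $\la T(t)h,g\ra=\la h,g\ra+\int_0^t\la T(s)h,A^*g\ra\,ds$. Together with \eqref{mild} and Fubini's theorem, this gives
\begin{equation}\label{weak}
\la u(t),g\ra=\la u_0,g\ra+\int_0^t\la u(s),A^*g\ra\,ds+F_g((0,t]).
\end{equation}
Below, $C$ denotes absolute constants that may change from line to line.

\section{Predictive algorithms}

\subsection{Discrete sampling algorithm}
Put $a_n=\la T((n+1)\beta-t_j)f_j,g\ra$ if $t_j\in(n\beta,(n+1)\beta]$, and $a_n=0$ if this interval contains no burst.

\begin{algorithm}[ht]
\caption{Median correction of the prediction errors.}\label{alg1}
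\begin{algorithmic}[1]
\State \textbf{Input:} the samples \eqref{disc}, $g\in\tG$, and $n\ge d=\lceil\beta/(\gamma-2\beta)\rceil$.
\State Compute $\Gamma_k=\mathfrak m_{k+1}(g)-\mathfrak m_k(T^*(\beta)g)$ for $|k-n|\le d$.
\State \textbf{Output:} $\mathfrak f_n=\Gamma_n-\operatorname{median}\{\Gamma_k:|k-n|\le d\}$, where the median is taken separately in the real and imaginary parts.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{median}
Let $\gamma>2\beta$ and $E=dC_TL\beta^2\|g\|+4\sigma$. The output of Algorithm \ref{alg1} satisfies
\[
|\RE(\mathfrak f_n-a_n)|\le E,\qquad|\IM(\mathfrak f_n-a_n)|\le E .
\]
In particular, if $|\RE\mathfrak f_n|$ or $|\IM\mathfrak f_n|$ exceeds $E$, then a burst occurred within $\beta/2$ of $(n+\frac12)\beta$.
\end{theorem}

\begin{remark}\normalfont
The difference $|a_n-\la f_j,g\ra|$ is the term $h(f_j,g,\beta)$ of \cite[Theorem 2.1]{AHKK}. In general, neither this term nor the time error $\beta/2$ can be removed. Indeed, for $t_j\le t'\le(n+1)\beta$, replacing the burst $(t_j,f_j)$ by $(t',T(t'-t_j)f_j)$ changes none of the vectors $u(k\beta)$.
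\end{remark}

\begin{proof}[Proof of Theorem \ref{median}]
By \eqref{mild},
\begin{equation}\label{Gam}
\Gamma_k=a_k+b_k+\xi_k,\qquad b_k=\int_0^\beta\la\eta(k\beta+s),T^*(\beta-s)g\ra\,ds,
\end{equation}
where $\xi_k=\nu((k+1)\beta,g)-\nu(k\beta,T^*(\beta)g)$. We have $|\xi_k|\le2\sigma$ and $|b_{k+1}-b_k|\le C_TL\beta^2\|g\|$.

Since $d\gamma\ge(2d+1)\beta$, a half-open interval of length $(2d+1)\beta$ contains at most $d$ bursts. Hence $a_k=0$ for at least $d+1$ of the $2d+1$ indices with $|k-n|\le d$. For these indices, $|\Gamma_k-(b_n+\xi_n)|\le E$. If more than half of a list of real numbers lie in an interval, so does the median. Applying this to real and imaginary parts proves the theorem.
\end{proof}

\subsection{Algorithms for Fourier samples}
Let $w_\ell(t)=e^{-\pi i(t/\beta-\ell)}$. For a measure $\mu$, define
\[
Y_\ell[\mu]=\int_{J_\ell}w_\ell(1+w_\ell)\,d\mu,\qquad W_\ell[\mu]=\int_{J_\ell}(1-w_\ell^2)\,d\mu,
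\]
and $Z_\ell[\mu]=W_{\ell+1}[\mu]-W_\ell[\mu]$. The corresponding combinations of the samples are
\begin{equation}\label{YW}
Y_\ell(g)=(-1)^\ell\hatm_{1\ell}(g)+\hatm_{2\ell}(g),\qquad W_\ell(g)=\hatm_{0\ell}(g)-\hatm_{2\ell}(g),
\end{equation}
and $Z_\ell(g)=W_{\ell+1}(g)-W_\ell(g)$. We show below that the true burst term satisfies
\begin{equation}\label{fit}
|Y_\ell(g)-Y_\ell[f_g]|\le\eps,\qquad|Z_\ell(g)-Z_\ell[f_g]|\le4\eps .
\end{equation}
Hence the search in the next algorithm always has a solution.

\begin{algorithm}[ht]
\caption{Recovery of the bursts in a block of windows.}\label{alg2}
\begin{algorithmic}[1]
\State \textbf{Input:} the samples \eqref{four} for $\ell_0\le\ell\le\ell_1+1$.
\State Find $\tilde f=\sum_k\tilde f_k\delta(t-\tilde t_k)$, with $\tilde f_k\in V$ and $\tilde t_{k+1}-\tilde t_k\ge\gamma$, that satisfies \eqref{fit} in place of $f$ for all $\ell_0\le\ell\le\ell_1$ and $g\in\tG$.
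\State \textbf{Output:} $\tilde f$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
There are absolute constants $K,C_1,C_2$ with the following property. Let $\gamma>4\beta/3$, let $\eps$ and $M$ be as in \eqref{epsM}, and let $\ell_1-\ell_0\ge KM$. Let $\tilde f$ be any output of Algorithm \ref{alg2}. If
\[
(\ell_0+K)\beta\le t_j\le(\ell_1-K)\beta\qquad\text{and}\qquad\|f_j\|_\G>C_1M\eps,
\]
then there is a unique $k$ with $|t_j-\tilde t_k|\le\beta/4$, and
\[
\|f_j-\tilde f_k\|_\G\le C_2\,\eps,\qquad|t_j-\tilde t_k|\le C_2\,\frac{\beta\eps}{\|f_j\|_\G}.
\]
The same holds with $f$ and $\tilde f$ interchanged, so every reported burst in this interval that is larger than $C_1M\eps$ corresponds to a true one. Under \eqref{S}, we also have $\|f_j-\tilde f_k\|\le C_2S\eps$.
\end{theorem}

Applied to sliding blocks, the algorithm reports a burst after a bounded number of steps, independent of $\gamma$. For $\gamma\ge3\beta$ no search is needed.

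\begin{algorithm}[ht]
\caption{Closed-form recovery for $\gamma\ge3\beta$.}\label{alg3}
\begin{algorithmic}[1]
\State \textbf{Input:} $Y_\ell=Y_\ell(g)$ for $\ell\ge1$ and one $g\in\tG$.
\State Flag each $\ell$ with $|Y_\ell|>\eps$.
\For{each maximal run of consecutive flags}
\If{the run is $\{\ell\}$}
\State \textbf{Output:} $\tilde t=\ell\beta$ and $\mathfrak f=Y_\ell/2$.
\ElsIf{the run is $\{\ell,\ell+1\}$}
\State Compute $\tilde x=\frac2\pi\arctan|Y_{\ell+1}/Y_\ell|$.
\State \textbf{Output:} $\tilde t=(\ell+\tilde x)\beta$ and $\mathfrak f=\frac12(Y_\ell-Y_{\ell+1})e^{\pi i\tilde x}$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{closed}
Let $\gamma\ge3\beta$. Each output of Algorithm \ref{alg3} comes from exactly one burst, and each burst produces at most one output. Let $t_j\ge\beta$ and $a=\la f_j,g\ra$. If this burst produces no output, then $|a|\le\sqrt2\,\eps$. Otherwise
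\[
|\mathfrak f-a|\le\frac72\eps=\frac7\pi LR\beta^2+7\tilde\sigma,\qquad|\tilde t-t_j|\le\frac{\beta\eps}{|a|}.
\]
\end{theorem}

If $L=\tilde\sigma=0$, both theorems give exact recovery. We prove them in the rest of this section. Rescaling time replaces $L$ by $L\beta^2$, so we assume $\beta=1$.

\subsubsection{Reduction to a moment problem}
If $\phi$ is smooth on $J_\ell$ and vanishes at its endpoints, then \eqref{weak} gives
\[
\int_{J_\ell}\phi\,dF_g=-\int_{J_\ell}\big(\phi'\la u,g\ra+\phi\la u,A^*g\ra\big)\,dt .
\]
Taking $\phi=w_\ell(1+w_\ell)$ and $\phi=1-w_\ell^2$, we see that $Y_\ell(g)$ and $W_\ell(g)$ differ from $Y_\ell[F_g]$ and $W_\ell[F_g]$ by at most $2\tilde\sigma$.

The function $w_\ell(1+w_\ell)$ has the primitive $\frac i{2\pi}(1+w_\ell)^2$, which vanishes at the endpoints of $J_\ell$ and has $L^1(J_\ell)$-norm $2/\pi$. So the background contributes at most $\frac2\pi LR$ to $Y_\ell$. It contributes at most $LR\int_{J_\ell}|1-w_\ell^2|\,dt=\frac8\pi LR$ to $Z_\ell$. This proves \eqref{fit}.

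\begin{proof}[Proof of Theorem \ref{closed}]
By \eqref{fit}, a flag at $\ell$ requires a burst with $|t_j-\ell|<1$ and $\la f_j,g\ra\ne0$. Since $\gamma\ge3$, flags caused by different bursts are not adjacent. This proves the first assertion.

Write $t_j=\ell+x$ with $0\le x<1$, and put $w=e^{-\pi ix}$. Up to errors of modulus at most $\eps$, the numbers $Y_\ell$ and $Y_{\ell+1}$ equal $aw(1+w)$ and $-aw(1-w)$. These have moduli $2|a|\cos\frac{\pi x}2$ and $2|a|\sin\frac{\pi x}2$. If neither index is flagged, then $\sqrt2|a|\le2\eps$.

Suppose that exactly one index $m\in\{\ell,\ell+1\}$ is flagged, and let $z=w_m(t_j)$. The other index gives $|a||1-z|\le2\eps$. Since $|1-z|\ge2|t_j-m|$, the time bound follows. Also,
\[
|Y_m/2-a|\le\tfrac12\eps+\tfrac12|a||z-1||z+2|\le\tfrac72\eps .
\]

Suppose that both are flagged. The vector $(|Y_\ell|,|Y_{\ell+1}|)$ lies within $\sqrt2\eps$ of $2|a|(\cos\frac{\pi x}2,\sin\frac{\pi x}2)$. The angle between these vectors is $\Delta=\frac\pi2|\tilde x-x|\le\frac\pi2$. Hence $2|a||\tilde x-x|\le2|a|\sin\Delta\le\sqrt2\eps$, which gives the time bound. Finally, $\frac12(Y_\ell-Y_{\ell+1})$ lies within $\eps$ of $aw$, so $|\mathfrak f-a|\le\eps+2|a|\sin\Delta\le(1+\sqrt2)\eps$.
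\end{proof}

\subsubsection{A local estimate}
To prove Theorem \ref{main} we study $\mu=f_g-\tilde f_g=\sum_i\alpha_i\delta_{x_i}$. Its \emph{nodes} $x_i$ are the times of both trains, listed in increasing order with multiplicity. The weights $\alpha_i$ may vanish. Among any three nodes, two belong to the same train, so
\begin{equation}\label{gap}
x_{i+2}-x_i\ge\gamma\ge4/3 .
\end{equation}
On the cell $I_n=[n,n+1)$, put $\vartheta=\frac\pi2(x-n)$, $w=w_n=e^{-2i\vartheta}$, and $s=\tan\vartheta$. Define
\[
(p_n,q_n,r_n)=\int_{I_n}w\,(\cos^2\vartheta,\ \cos\vartheta\sin\vartheta,\ \sin^2\vartheta)\,d\mu,\qquad D_n=p_n-r_{n-1}.
\]
The three integrands equal $\frac14(1+w)^2$, $\frac1{4i}(1-w^2)$, and $-\frac14(1-w)^2$. Since $w_n=-w_{n-1}$, we get $D_n=\frac14\int_{J_n}(1+w_n)^2d\mu$ and
\begin{equation}\label{YZq}
\begin{gathered}
W_n[\mu]=4i(q_n+q_{n-1}),\qquad Z_n[\mu]=4i(q_{n+1}-q_{n-1}),\\
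Y_n[\mu]=2D_n-2i(q_n+q_{n-1}).
\end{gathered}
\end{equation}

A cell contains at most two nodes, and we call it \emph{full} if it contains two. By \eqref{gap}, no four consecutive cells are full. If $s$, or $s$ and $s'$, are the coordinates of the nodes of $I_n$, then
\begin{equation}\label{rel}
\begin{cases}
p_n=q_n=r_n=0&\text{if there is no node},\\
q_n=sp_n,\quad r_n=sq_n&\text{if there is one node},\\
r_n=(s+s')q_n-ss'p_n&\text{if the cell is full}.
\end{cases}
\end{equation}
Write $\|\psi\|_{\rm Lip}$ for the larger of $\sup|\psi|$ and the Lipschitz constant of $\psi$.

\begin{lemma}\label{local}
Assume \eqref{gap}, and let $|q_m|,|D_m|\le B$ for $|m-n|\le5$. Then $|\int\psi\,d\mu|\le CB\|\psi\|_{\rm Lip}$ for every Lipschitz function $\psi$ supported in $[n-1,n+2]$.
\end{lemma}

\begin{proof}
Normalize so that $B=\|\psi\|_{\rm Lip}=1$. Call an integer $m$ \emph{straddled} if both $(m-\frac13,m)$ and $[m,m+\frac13)$ contain a node. If one of the cells $I_{m-1},I_m$ is full, then by \eqref{gap} the other has no node at distance less than $\frac13$ from $m$. In particular, no endpoint of a full cell is straddled.

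We claim that $|p_m|+|r_{m-1}|\le C$ if $m$ is not straddled and $n-1\le m\le n+3$. Since $|D_m|\le1$, it suffices to bound one of the two terms. Suppose that $I_{m-1}$ and $I_m$ are not both full. Then one of them has at most one node, at distance at least $\frac13$ from $m$. By \eqref{rel}, either $|p_m|\le\sqrt3|q_m|$ or $|r_{m-1}|\le\sqrt3|q_{m-1}|$. If both cells are full, the nodes of $I_{m-1}$ have $s,s'\le\sqrt3$, so $|r_{m-1}|\le2\sqrt3+3|p_{m-1}|$. We then repeat the argument at $m-1$, which is not straddled. This happens at most twice, and the claim follows.

A cell with a straddled endpoint has exactly one node. The nodes therefore split into straddling pairs and the contents of cells with no straddled endpoint. It suffices to bound the contribution of each such group.

On a cell of the second kind, the claim bounds all three moments, and hence bounds $\int1\,d\mu$ and $\int w\,d\mu$. Since $|w(x)-w(x')|\ge2|x-x'|$ on the cell, $\psi$ agrees at its nodes with a combination of $1$ and $w$ with bounded coefficients. So the cell contributes $O(1)$.

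For a straddling pair $x<m\le x'$ with weights $\alpha,\alpha'$, the bounds on $q_{m-1}$ and $q_m$ give $|\alpha|(m-x)+|\alpha'|(x'-m)\le C$. Hence $D_m=\alpha+\alpha'+O(1)$, and
\[
\alpha\psi(x)+\alpha'\psi(x')=(\alpha+\alpha')\psi(m)+O(1)=O(1).\qedhere
\]
\end{proof}

\subsubsection{Rigidity of invisible configurations}
By \eqref{YZq}, the equations $Y_n=Z_n=0$ say that $(q_n)$ is $2$-periodic and $D_n=i(q_0+q_1)$. Nonzero solutions exist, as the comb in Example \ref{ex}(b) shows. The next lemma restricts them.

\begin{lemma}\label{rigid}
Let $\mu^k$ be measures whose nodes satisfy $x_{i+2}-x_i\ge4/3$ and converge locally, with multiplicity, to a multiset $X$. Suppose that $q_m(\mu^k)\to q_m$ and $D_m(\mu^k)\to c$ for every $m\in\Z$, where $(q_m)$ is a nonzero $2$-periodic sequence and $c=i(q_0+q_1)$. Then:
\begin{enumerate}[\rm(a)]
\item if $\ell\in\Z$ and $(\ell-1,\ell+1)$ contains at most two points of $X$, then $\IM(q_\ell\overline{q_{\ell-1}})>0$;
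\item $X$ has no double points.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, cell $n$ is the \emph{open} interval $(n,n+1)$, and the words ``empty'' and ``full'' refer to $X$. Any three points of $X$ span a distance of at least $4/3$. Thus an endpoint of a full cell is not in $X$, the two cells adjacent to a double integer are empty, and no four consecutive cells are full.

\emph{Step 1: the limit equations.}
Apply Lemma \ref{local} to functions supported near one point of $X$. A node tending to a simple point has bounded weight. For nodes $x,x'$ tending to a double point, with weights $\alpha,\alpha'$, both $\alpha+\alpha'$ and $\alpha(x-x')$ are bounded.

Consequently, the nodes tending to points of cell $n$ make bounded contributions to $p_n(\mu^k)$, $q_n(\mu^k)$, $r_n(\mu^k)$. Along a subsequence these contributions converge to numbers $p_n^\circ,q_n^\circ,r_n^\circ$. They satisfy \eqref{rel} for the points of $X$ in cell $n$, with $s,s'\in(0,\infty)$. Moreover:
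\begin{enumerate}[(P1)]
\item If $m\notin X$, then $p_m^\circ-r_{m-1}^\circ=c$.
\item If neither $n$ nor $n+1$ is a double point, then $q_n^\circ=q_n$. Otherwise $q_n^\circ=0$.
\item If $m$ is a double point, then $q_m\overline{q_{m-1}}\ge0$.
\end{enumerate}
For (P1), the integrand of $D_m$ vanishes to second order at $m\pm1$, so nodes tending to $m\pm1$ contribute $o(1)$. For (P2), the integrand of $q_n$ vanishes at $n$ and $n+1$, so a node of bounded weight tending to either point contributes $o(1)$.

For (P3), if the two nodes lie on the same side of $m$ for infinitely many $k$, then $q_m=0$ or $q_{m-1}=0$. Otherwise $x<m\le x'$, and the boundedness of $\alpha+\alpha'$ gives
\[
q_m=\tfrac\pi2\lim\alpha'(x'-m),\qquad q_{m-1}=-\tfrac\pi2\lim\alpha(m-x)=\tfrac\pi2\lim\alpha'(m-x).
\]
This proves (P3).

\emph{Step 2: $q_0q_1\ne0$.}
Suppose not. After translating and scaling, $q_n=0$ for even $n$, $q_n=-i$ for odd $n$, and $c=1$. Put $\hat p_n=-\IM p_n^\circ$ and $\hat r_n=-\IM r_n^\circ$. By (P1), $\hat p_m=\hat r_{m-1}$ for $m\notin X$. By \eqref{rel}, an even cell has $p^\circ_n=r^\circ_n=0$ unless it is full, in which case $\hat r_n=-ss'\hat p_n$.

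We claim that every nonempty odd cell has $\hat p_n>0$ and $\hat r_n>0$. Suppose that $\hat p_n\le0$. A single point would give $\hat p_n=1/s$, so the cell is full and $\hat r_n=s+s'-ss'\hat p_n>0$. Then $\hat p_{n+1}>0$, so cell $n+1$ is full and $\hat r_{n+1}<0$. Hence $\hat p_{n+2}<0$, and the argument repeats at $n+2$. This produces four consecutive full cells, which is impossible. If $\hat r_n\le0$, the same argument runs to the left. The claim is proved.

If an even integer $m$ were double, (P1) would give $p^\circ_{m+1}=1$. If an odd integer $m$ were double, it would give $r^\circ_{m-2}=-1$. Both contradict the claim. So no integer is double, and by (P2) every odd cell is nonempty.

A full even cell would now have $\hat p_n=\hat r_{n-1}>0$ and $\hat r_n=\hat p_{n+1}>0$, contrary to $\hat r_n=-ss'\hat p_n$. So $p_n^\circ=r_n^\circ=0$ on every even cell. By the claim, the equation $\hat p_m=\hat r_{m-1}$ then fails for every $m$. Thus $\Z\subseteq X$, and $[1,2]$ contains three points of $X$, a contradiction.

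\emph{Step 3: no integer is a double point.}
Suppose that $0$ is double. By (P3) and Step 2, we may scale so that $c=1$ and $q_n=-i\tau_n$ with $\tau_n>0$. By \eqref{rel}, $p_n^\circ$ and $r_n^\circ$ are purely imaginary unless cell $n$ is full. Taking real parts in (P1), we obtain:
\begin{equation}\label{full}
\text{every integer not in $X$ is an endpoint of a full cell.}
\end{equation}
Let $y_1\le y_2\le\cdots$ be the positive points of $X$, so that $y_1\ge\frac43$, $y_3\ge\frac83$, and $y_5\ge4$. By \eqref{full}, cell $1$ is full, and $p_1^\circ=1$ by (P1). Therefore $2\notin X$ and
\[
p_2^\circ=1+r_1^\circ=1-ss'-i\tau_1(s+s')\ne0,
\]
where $s,s'$ are the coordinates of $y_1,y_2$. So $y_3$ lies in cell $2$, and $3$ is not double.

If cell $3$ were nonempty, cells $2$ and $3$ would contain one point each and $3\notin X$, contrary to \eqref{full}. So cell $3$ is empty, and (P2) forces $4$ to be double. Then $3\notin X$, and cell $2$ is full by \eqref{full}.

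Now $y_5=y_6=4$, and the gap condition forces $y_1=y_2=\frac43$ and $y_3=y_4=\frac83$. The product $ss'$ equals $\frac13$ in cell $1$ and $3$ in cell $2$. Hence $\RE p_2^\circ=\frac23$ and $\RE r_2^\circ=-2$. But (P1) at $m=3$ gives $r_2^\circ=-1$, a contradiction.

\emph{Step 4: conclusion.}
We now have $q_n^\circ=q_n\ne0$ for all $n$, so no cell is empty. In the situation of (a), cells $\ell-1$ and $\ell$ contain one point each, with coordinates $s$ and $s'$, and $\ell\notin X$. So (P1) reads $q_\ell/s'-sq_{\ell-1}=i(q_\ell+q_{\ell-1})$. Thus
\[
\IM\frac{q_\ell}{q_{\ell-1}}=\IM\frac{s+i}{1/s'-i}=\frac{s+1/s'}{1+1/s'^2}>0,
\]
which proves (a).

For (b), we may assume that the double point $x$ lies in cell $0$. Cells $-1$ and $1$ are nonempty, so $\frac13<x<\frac23$. Each of $(x,x+\frac83)$ and $(x-\frac83,x)$ contains at most two points of $X$. Hence so does each of $(1,3)$ and $(-2,0)$. Applying (a) with $\ell=2$ and $\ell=-1$ gives $\IM(q_0\overline{q_1})>0$ and $\IM(q_1\overline{q_0})>0$, which is absurd.
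\end{proof}

\subsubsection{Estimating the approximation error}
By Lemma \ref{rigid}(a), an invisible configuration has at least three points in every window of one parity. When $\gamma>4/3$ there are too few nodes for this.

\begin{proposition}\label{stab}
There are absolute constants $K\in\mathbb N$, $C$, and $\delta_0\in(0,\frac14]$ with the following property. Suppose that $\mu$ satisfies \eqref{gap} with $\gamma>4/3$, and that
\begin{equation}\label{small}
|D_\ell-i(q_\ell+q_{\ell-1})|\le e,\qquad|q_{\ell+1}-q_{\ell-1}|\le e\qquad(\ell_0\le\ell\le\ell_1).
\end{equation}
Let $\ell_0+K\le n\le\ell_1-K$ and $\rho=|q_n|+|q_{n+1}|$.
\begin{enumerate}[\rm(a)]
\item If $\ell_1-\ell_0\ge KM$, then $\rho\le CMe$.
\item If two nodes in $[n-1,n+2]$ are at most $\delta_0$ apart, then $\rho\le Ce$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If no constants work, there is for each $k$ a counterexample $\mu^k$ with $K=k$ and $C=k^2$. Denote its parameters by $\gamma_k,M_k,e_k$, and normalize so that $n=0$ and $\rho=1$. Then $e_k<1/(k^2M_k)$. Along a subsequence, $q_0(\mu^k)$ and $q_1(\mu^k)$ converge. Extend their limits to a $2$-periodic sequence $(q_m)\ne0$. Summing \eqref{small}, we find that
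\[
q_m(\mu^k)-q_m\to0,\qquad D_m(\mu^k)\to i(q_0+q_1),
\]
uniformly over $m\in[\ell_0,\ell_1]$ with $|m|\le kM_k$.

Choose a parity of $\ell$ for which $\IM(q_\ell\overline{q_{\ell-1}})\le0$. Suppose that $m$ consecutive windows $(\ell-1,\ell+1)$ of this parity each contain at least three nodes of $\mu^k$. Then \eqref{gap} gives $3m\le2(2m/\gamma_k+1)$, that is, $m\le\frac23M_k$. So on each side of $0$ there is a window of this parity with at most two nodes, whose center $\lambda_k$ satisfies $|\lambda_k|\le4M_k$.

Choose it on the longer side of $[\ell_0,\ell_1]$. That side has length at least $kM_k/2$, so for $k\ge16$ the distance from $\lambda_k$ to both ends is at least $k/4$. Translate $\mu^k$ by $-\lambda_k$, and pass to a subsequence whose nodes converge locally. The limit has at most two points in $(-1,1)$. By the choice of parity, this contradicts Lemma \ref{rigid}(a).

(b) Take counterexamples with $K=k$, $C=k^2$, and $\delta_0=1/k$, and normalize them in the same way. A subsequence satisfies the hypotheses of Lemma \ref{rigid} and has a double point in the limit. This contradicts part (b) of that lemma.
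\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K\ge6$ and $\delta_0$ from Proposition \ref{stab}, and let $n=\lfloor t_j\rfloor$. For $g\in\tG$, let $\mu=f_g-\tilde f_g$. Both $f$ and $\tilde f$ satisfy \eqref{fit}, so \eqref{YZq} gives \eqref{small} with $e=2\eps$. Hence $|q_m|,|D_m|\le C(\rho+\eps)$ for $|m-n|\le5$. By Lemma \ref{local},
\begin{equation}\label{test}
\Big|\int\psi\,d\mu\Big|\le C(\rho+\eps)\|\psi\|_{\rm Lip}\qquad\text{if }\operatorname{supp}\psi\subseteq[t_j-1,t_j+1].
\end{equation}

Suppose that no $\tilde t_k$ lies within $\delta_0$ of $t_j$. Take $\psi(t)=\max\{\delta_0-|t-t_j|,0\}$. Proposition \ref{stab}(a) gives $\delta_0|\la f_j,g\ra|\le CM\eps$ for every $g$. This contradicts the hypothesis if $C_1$ is large enough.

So $|t_j-\tilde t_k|\le\delta_0\le\frac14$ for some $k$, and all other nodes are at distance more than $1$ from $t_j$. Proposition \ref{stab}(b) now gives $\rho\le C\eps$ for every $g$. Let $\psi_0$ be a $2$-Lipschitz cutoff supported in $[t_j-1,t_j+1]$ and equal to $1$ on $[t_j-\frac12,t_j+\frac12]$. Using $\psi_0$ and $(t-\tilde t_k)\psi_0$ in \eqref{test}, we obtain
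\[
|\la f_j-\tilde f_k,g\ra|\le C\eps,\qquad|t_j-\tilde t_k|\,|\la f_j,g\ra|\le C\eps .
\]
Taking suprema over $g$ proves both estimates. The argument is symmetric in $f$ and $\tilde f$.
\end{proof}

\section{Optimality}

We now construct pairs of problems that satisfy Assumptions \ref{as1}--\ref{as3} and have identical samples during any prescribed finite period. For such a pair, every algorithm errs by at least half the difference on one of the two problems.

\subsection{Discrete samples}

\begin{theorem}\label{lowD}
Let $\gamma>2\beta$ and $0<\omega<1$, and let $T$ be the translation semigroup on $V=\HH=L^2(\R)$, so that $C_T=1$. There are a unit vector $g$ and two real-valued problems with identical samples \eqref{disc} for $\tG=\{g\}$, whose values of $a_d$ differ by $2(\omega dL\beta^2+4\sigma)$.
\end{theorem}

\begin{proof}
Let $T(t)v=v(\cdot-t)$. Choose $\lambda$ with $\lambda/(\lambda+\beta)=\omega^2$, and put
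\[
g=\lambda^{-1/2}\chi_{[0,\lambda]},\qquad h=(\lambda+\beta)^{-1/2}\chi_{[-\beta,\lambda]}.
\]
Then $\la h,T^*(s)g\ra=\omega$ for $0\le s\le\beta$.

Let $\eta=\varphi h$, where $\varphi$ is continuous and piecewise linear. It has slope $L$ during the first $d+1$ time steps, slope $-L$ during the next $d+1$, and then slopes $L$ and $-L$ alternately. In \eqref{Gam} we have $b_n=\omega\int_{n\beta}^{(n+1)\beta}\varphi$. So we can choose $\varphi(0)$ such that $b_n=2\sigma$ for $n=0$ and for all $n>2d$. Then $b_d=2\sigma+\omega dL\beta^2$.

Choose the noise so that $\xi_d=2\sigma$ and $\xi_n=-2\sigma$ for $n\ne d$. The sequence $v_n=b_n+\xi_n$ is supported in $\{1,\dots,2d\}$, and $v_d=\omega dL\beta^2+4\sigma$.

The first problem has background $\eta$, noise $\nu$, and bursts with $a_n=-2v_n$ for odd $n\le2d$. The second has background $-\eta$, noise $-\nu$, and bursts with $a_n=2v_n$ for even $n$ with $2\le n\le2d$. All shapes are multiples of $h$. Since $(d-1)(\gamma-2\beta)<\beta$, the $d$ bursts of each problem can be placed in these time steps with gaps $\gamma$. Both problems have $\Gamma_n=(-1)^nv_n$, and their values of $a_d$ differ by $2v_d$.

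The vectors $T^*(n\beta)g$ are linearly independent. In each problem we may therefore choose $u_0$ so that $\mathfrak m_n(g)=0$ throughout the observation period and one step beyond it. This does not affect $\Gamma_n$. The remaining samples $\mathfrak m_n(T^*(\beta)g)=-\Gamma_n$ then agree as well.
\end{proof}

\subsection{Fourier samples}

\begin{theorem}\label{lowF}
Let $V=\HH=\mathbb C$, $A=0$, $\tG=\{1\}$, $\gamma>4\beta/3$, and $\eps>0$. There is an absolute constant $c_0>0$ such that each of the following pairs of burst terms has identical samples \eqref{four}, for suitable admissible backgrounds and noises:
\begin{enumerate}[\rm(i)]
\item $a\delta_t$ and $(a+c_0\eps)\delta_t$, for any $a\in\mathbb C$ and $t>0$;
\item $a\delta_t$ and $a\delta_{t'}$, for any $a\ne0$ and $t>0$, where $t'=t+c_0\beta\eps/|a|$;
\item a term with a burst of size at least $c_0M\eps$, and a term with no burst within $2\beta/3$ of that one. This burst can be placed in any given interval of length $\gamma$ inside the observation period.
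\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta=1$, so that $\max\{L,\tilde\sigma\}\ge\eps/3$. Since $A=0$, the noiseless samples of a source $\mu$ are
\[
\hatm_{0\ell}=0,\qquad\hatm_{1\ell}=(-1)^\ell(Y_\ell[\mu]+W_\ell[\mu]),\qquad\hatm_{2\ell}=-W_\ell[\mu].
\]
By \eqref{YZq}, which holds for any measure, there are two ways to hide a difference $\mu$ of two sources.
\begin{enumerate}[(H1)]
\item If $|D_n|,|q_n+q_{n-1}|\le e$ for all $n$, then noise of size $Ce$ cancels the samples of $\mu$.
\item If $|D_n|,|q_n-(-1)^nq_*|\le e$ for all $n$ and some constant $q_*$, then a $Ce$-Lipschitz background cancels them.
\end{enumerate}
To see (H2), fix $\zeta_1,\zeta_2\in C_c^\infty(0,1)$ whose moments $(p_0,q_0,r_0)$ are $(1,0,0)$ and $(0,1,0)$, and subtract from $\mu$ the density
\[
\sum_nD_n\zeta_1(t-n)+\big(q_n-(-1)^nq_*\big)\zeta_2(t-n).
\]

The integrands defining $D_n$ and $q_n$, extended by zero, are bounded and Lipschitz. So (H1), or (H2) with $q_*=0$, proves (i) and (ii). Taking $a=0$ in (i) gives (iii) for $\gamma>2$, since then $M<3$.

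Now let $4/3<\gamma\le2$, so that $M\ge3$. Consider the combs
\[
\mu_\theta=\frac23\sum_{j\in\Z}\delta_{\theta+2j/3}-dt .
\]
The three-point rule on the circle is exact for $1,w,w^2$. Hence $D_n(\mu_\theta)=0$ and $q_n(\mu_\theta)=(-1)^nq(\theta)$, where $q$ is periodic and Lipschitz. One of the cells $I_0,I_1$ contains exactly one node $y$, and on that cell $4iq_n=\frac23(1-w(y)^2)-1$. Therefore $|q(\theta)|\ge\frac1{12}$ for all $\theta$.

Let $x_j=j\gamma/2$, and note that $x_j=x_j/M+2j/3$. Let $b$ be either the constant $1$ or the function $b(t)=1/q(t/M)$. In both cases $C^{-1}\le|b|\le C$, and $b$ is $C/M$-Lipschitz. Put
\[
\mu=\frac23\sum_jb(x_j)\delta_{x_j}-b(t)\,dt .
\]
Near any integer $n$, the nodes, weights, and density of $\mu$ differ by $O(1/M)$ from those of $b(n)\mu_{n/M}$. Hence
\[
D_n(\mu)=O(1/M),\qquad q_n(\mu)=(-1)^nb(n)q(n/M)+O(1/M).
\]
If $\tilde\sigma\ge L$, take $b=1$ and use (H1). Otherwise take $b(t)=1/q(t/M)$ and use (H2) with $q_*=1$. In either case, a sufficiently small absolute multiple of $M\eps\mu$ can be hidden, and its total background is $L$-Lipschitz.

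Assign the nodes with even $j$ to the first problem and those with odd $j$, with the opposite sign, to the second. Discard the nodes that are not positive or come after the observation period. Both trains have gaps $\gamma$ and bursts of size at least $c_0M\eps$, and they are $\gamma/2>2/3$ apart. This proves (iii).
\end{proof}

\end{document}
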